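\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\dvg}{div}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}

\title{Linear bounds for Poisson degeneracy loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

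\begin{document}

\begin{abstract}
We study the locus where a holomorphic Poisson structure on an
$n$-dimensional manifold has rank at most $2k$. On a Fano manifold,
Bondal conjectured that its codimension is at most $n-2k-1$, whereas
the classical determinantal bound is quadratic in $n-2k$. For every
Poisson structure on projective space, we prove that the codimension is
at most $\max\{n-2k-1,\,2(n-2k)-6\}$. This is the conjectured bound up
to a factor of two, for all $n$ and $k$. We obtain a similar bound on
quadrics. Finally, on an arbitrary Poisson manifold and for
$n-2k\ge2$, we show that every irreducible component of the locus has
codimension at most $3(n-2k)-5$. We do not prove the conjecture itself.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A Poisson bracket divides a phase space into symplectic leaves, the sets
of states that can be reached from one another by Hamiltonian motion.
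The dimension of the leaf through a point is the rank of the bracket
there. The points of rank at most $2k$ form the degeneracy locus
$D_{2k}$. How large must this locus be?

\medskip

We work with holomorphic Poisson structures on complex manifolds of
dimension $n$. In coordinates the bracket is a skew-symmetric matrix,
and asking that its rank be at most $2k$ imposes $\binom{n-2k}{2}$
conditions. This is all that linear algebra predicts. The Jacobi
identity, however, makes these conditions highly dependent.

A simple example shows the size of the effect. On $\PP^n$, take the
bracket induced by
\[
 \{x_i,x_j\}=\lambda_{ij}x_ix_j,\qquad \lambda_{ij}=-\lambda_{ji},
\]
in homogeneous coordinates. Hamiltonian vector fields are tangent to
every coordinate subspace. A subspace of dimension $2k+1$ is therefore a
union of leaves, and each of them has dimension at most $2k$ because its
dimension is even. Thus $D_{2k}$ has codimension at most $n-2k-1$.

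Bondal~\cite{Bondal} conjectured that the same estimate holds for every
Poisson structure on a Fano manifold:
\begin{equation}\label{eq:bondal}
 \dim D_{2k}\ge 2k+1\qquad(0\le 2k<n).
\end{equation}
This is elementary for $n-2k\le2$. It was proved for $n-2k=3$ by
Polishchuk~\cite{Pol}, for $n-2k=4$ by Gualtieri and Pym~\cite{GP}, and
for $n-2k=5$ by Druel, Pereira, Pym and Touzet~\cite{DPPT}.
Beauville~\cite{Beauville} observed that Polishchuk's argument applies
to the first locus on which the rank drops, whatever the generic rank.
Further evidence, drawn from the modular vector field, is given by
Aza~\cite{Aza}.

\medskip

The conjecture predicts in particular that the codimension of $D_{2k}$
grows linearly in $n-2k$, rather than quadratically. Our main result
proves this on projective space. For every Poisson structure on $\PP^n$
and every $k$ with $0\le2k<n$, we show that
\begin{equation}\label{eq:main}
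 \codim D_{2k}\le\max\{\,n-2k-1,\ 2(n-2k)-6\,\}
\end{equation}
(Corollary~\ref{cor:projective}). No hypothesis is made on the generic
rank, the leaves or the singularities of the degeneracy loci. The
statement includes the non-emptiness of $D_{2k}$ whenever the right-hand
side is at most $n$. The proof applies to any Fano manifold whose
tangent bundle is partially ample (Theorem~\ref{thm:main}), and on
quadrics it loses only one further dimension.

To see where the factor of two comes from, choose a subvariety $Y$ on
which the generic rank exceeds $2k$ and which is minimal among those
preserved by all local symmetries of the bracket. Its boundary, where
$Y$ is singular or the rank drops, lies in $D_{2k}$. If the boundary is
small, a general linear section of $Y$ that avoids it is a compact
manifold of large dimension. We bound this dimension using the modular
vector field, which measures how Hamiltonian flows change volume.

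When the modular vector field is tangent to the leaves in $Y$, Bott's
vanishing theorem gives the conjectured bound. This is the argument
of~\cite{Pol,GP}. The difficulty is the opposite case, in which the
field is transverse to the leaves. The method of~\cite{DPPT} then
requires a closed positive current directed by the leaves. We use
transversality itself instead. The modular vector field becomes a
nowhere vanishing section of the normal bundle of the leaves in the
\emph{ambient} space. On $\PP^n$ this bundle is ample, so such a section
can exist only over a variety of small dimension. This adapts Van de
Ven's argument on the codimension of abelian varieties in projective
space~\cite{VdV}, and it needs no information about the dynamics of the
leaves.

Linear growth also has a local form. On any Poisson manifold, and for
$n-2k\ge2$, every irreducible component of $D_{2k}$ has codimension at
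most $3(n-2k)-5$ (Theorem~\ref{thm:local}). This improves the
determinantal bound as soon as $n-2k\ge6$.

These results fall short of~\eqref{eq:bondal}. The
estimate~\eqref{eq:main} is the conjectured one only for $n-2k\le5$, and
it gives no information when $4k+6<n$. Its content lies in the range
between these two limits. As far as we know, it is the first bound on
the codimension that is linear in $n-2k$ and holds for all Poisson
structures on $\PP^n$.

\medskip
\noindent
The paper is organised in three further sections.
Section~\ref{sec:invariant} reduces the problem to the boundary of a
minimal invariant subvariety. Section~\ref{sec:boundary} estimates that
boundary and proves the main theorem. Section~\ref{sec:local} gives the
local bound and its consequence for arbitrary Fano manifolds.

\section{Invariant subvarieties and their boundaries}\label{sec:invariant}

A degeneracy locus may have many components, with different ranks and
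arbitrary singularities. We avoid describing them by working with one
subvariety on which both the rank and the modular vector field behave
uniformly.

\medskip
\noindent
Subsection~\ref{sec:setting} fixes the notation and recalls the modular
vector field. In Subsection~\ref{sec:minimal} we choose the subvariety
and show that the field is either everywhere tangent or everywhere
transverse to its leaves, away from the boundary.
Subsection~\ref{sec:sections} converts the size of the boundary into the
dimension of a compact submanifold.

\subsection{Setting and notation}\label{sec:setting}
Let $X$ be a connected complex manifold of dimension $n$ with a
holomorphic Poisson bivector $\pi$. Write $\pi^\sharp:T^*X\to TX$ for
its anchor, so that the Hamiltonian vector field of $f$ is
$H_f=\pi^\sharp(df)=\{f,-\}$. Put
\[
 F_x=\pi^\sharp(T_x^*X),\qquad
 D_{2k}=\{x\in X:\dim F_x\le2k\}.
\]
The anchor induces an isomorphism $F_x^*\to F_x$. The symplectic form
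$\omega$ on $F_x$ is determined by
\begin{equation}\label{eq:omega}
 \iota_{\pi^\sharp(\beta)}\omega=\beta|_{F_x}\qquad(\beta\in T^*_xX).
\end{equation}
Subvarieties are closed and reduced. The dimension of a subvariety is
the largest dimension of a component. We set $\dim\varnothing=-1$ and
$\codim\varnothing=n+1$.

For a local holomorphic volume form $\mu$, the \emph{modular vector
field}~\cite{Weinstein} is defined by
\[
 Z_\mu(f)=\dvg_\mu H_f.
\]
It is a Poisson vector field, meaning that it preserves $\pi$. This
follows by taking the divergence of $H_{\{f,g\}}=[H_f,H_g]$. For an
invertible function $g$, the identity
$\dvg_{g\mu}H_f=\dvg_\mu H_f+H_f(g)/g$ gives
\begin{equation}\label{eq:change}
 Z_{g\mu}=Z_\mu-\pi^\sharp(d\log g).
\end{equation}
The class $\overline Z(x)$ of $Z_\mu(x)$ in $T_xX/F_x$ is thus
independent of $\mu$. It is preserved by local Poisson automorphisms.
At a point of rank $2r$, it vanishes exactly when the modular residue
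$Z_\mu\wedge\pi^r$ of~\cite{GP} does.

\begin{example}[A transverse modular field]\label{ex:toric}
On $\C^4$ take $\{y_i,y_j\}=c_{ij}y_iy_j$, with $(c_{ij})$
skew-symmetric and invertible. For the standard volume form,
\[
 Z_\mu=\sum_i\Bigl(\sum_jc_{ij}\Bigr)y_i\partial_i.
\]
On the open torus of the hyperplane $y_4=0$, use the frame
$y_i\partial_i$ with $i\le3$. The leaves are tangent to the image of the
upper $3\times3$ block of $(c_{ij})$. Modulo this image, $Z_\mu$ is the
vector $(c_{14},c_{24},c_{34})$. That vector lies outside the image,
since otherwise the first three rows of the matrix would be dependent.
Thus $\overline Z$ is nowhere zero on this torus.
\end{example}

\subsection{Minimal invariant subvarieties}\label{sec:minimal}
We use the reduced form of the strong Poisson subschemes of~\cite{GP}.

\begin{definition}[Invariant subvariety]
A subvariety $Y\subset X$ is \emph{invariant} if every local holomorphic
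Poisson vector field is tangent to $Y$ at the smooth points of $Y$ in
its domain.
\end{definition}

\begin{lemma}[Operations on invariant subvarieties]\label{lem:operations}
The loci $D_{2k}$ are invariant. Intersections, singular loci and
irreducible components of invariant subvarieties are invariant. At a
smooth point $x$ of an invariant subvariety $Y$, both $F_x$ and
$Z_\mu(x)$ lie in $T_xY$.
\end{lemma}
\begin{proof}
A vector field tangent to a reduced subvariety along a dense set of
smooth points preserves its ideal sheaf. Its local flow therefore
preserves the subvariety, and the converse is clear. The flow of a
Poisson vector field preserves the rank of $\pi$. If it preserves given
subvarieties, it also preserves their singular loci and intersections.
For an irreducible component, apply the tangency criterion on the
complement of the other components. The last assertion holds because
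Hamiltonian fields and $Z_\mu$ are Poisson vector fields.
\end{proof}

Assume now that $X$ is projective, and fix $k\ge0$.

\begin{definition}[Minimal subvariety and boundary]\label{def:minimal}
An irreducible invariant subvariety $Y$ is \emph{$k$-minimal} if
$Y\not\subset D_{2k}$ and every proper irreducible invariant subvariety
of $Y$ lies in $D_{2k}$. If $2r$ is the generic rank of $\pi$ along $Y$,
the \emph{boundary} of $Y$ is
\[
 \Sigma=\Sing Y\cup(Y\cap D_{2r-2}).
\]
We write $Y^\circ=Y\setminus\Sigma$.
\end{definition}

Every irreducible invariant subvariety not contained in $D_{2k}$
contains a $k$-minimal one: choose such a subvariety of least dimension
inside it. On the manifold $Y^\circ$, the spaces $F_x$ form a subbundle
$F\subset TY^\circ$ of rank $2r\ge2k+2$. The following numbers will be
used throughout.

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}ll@{}}
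\toprule
Notation & Meaning\\
\midrule
$n$, $N$ & Dimensions of $X$ and $Y$.\\
$2r$ & Rank of $\pi$ along $Y^\circ$.\\
$\sigma$ & Dimension of the boundary $\Sigma$.\\
$d=N-\sigma-1$ & Dimension of a general linear section that avoids $\Sigma$.\\
\bottomrule
\end{tabular}
\end{center}

\begin{lemma}[The tangent--transverse alternative]\label{lem:alternative}
If $Y$ is $k$-minimal, then $\Sigma\subset D_{2k}$. Moreover,
$\overline Z$ is either identically zero or nowhere zero on $Y^\circ$.
In the second case $N\ge2r+1$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:operations}, the irreducible components of $\Sigma$
are proper invariant subvarieties of $Y$. Minimality places them in
$D_{2k}$.

Let $A\subset Y^\circ$ be the zero set of $\overline Z$. It is Zariski
closed in $Y^\circ$, because $\mu$ can be chosen algebraic. It is also
preserved by the local flows of Poisson vector fields. Each irreducible
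component of its closure is therefore invariant and has generic rank
$2r>2k$. Minimality gives $A=\varnothing$ or $A=Y^\circ$. In the first
case $T_xY$ contains $F_x$ and a vector outside $F_x$, so $N\ge2r+1$.
\end{proof}

We call $Y$ \emph{tangent} if $\overline Z$ vanishes identically on
$Y^\circ$, and \emph{transverse} otherwise.

\subsection{Sections that avoid the boundary}\label{sec:sections}
Embed $X$ in a projective space. The intersection of $Y$ with $\sigma+1$
general hyperplanes is non-empty and misses $\Sigma$. By Bertini's
theorem it is smooth of pure dimension $d=N-\sigma-1$. We call any of
its connected components a \emph{compact section} of $Y^\circ$. An upper
bound for the dimension of a compact section is thus a lower bound for
$\sigma$, and hence for $\dim D_{2k}$.

For the cohomological arguments, cover $Y^\circ$ by Stein open sets
$U_i$, each contained in an open subset of $X$ with a volume form
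$\mu_i$. Write $\mu_i=g_{ij}\mu_j$ and $Z_i=Z_{\mu_i}$. Then
\begin{equation}\label{eq:cocycle}
 Z_i-Z_j=-\pi^\sharp(d\log g_{ij}).
\end{equation}
Up to a non-zero constant, the cocycle $d\log g_{ij}$ represents the
restriction of $c_1(K_X)$ in $H^1(Y^\circ,\Omega^1_{Y^\circ})$. Denote
its class by $h$. When $X$ is Fano, $h$ restricts to a non-zero multiple
of a K\"ahler class on every compact section of positive dimension.

\section{The dimension of the boundary}\label{sec:boundary}

In this section $X$ is Fano and $Y$ is $k$-minimal. We bound the
dimension of a compact section in each case of
Lemma~\ref{lem:alternative}. Only the last estimate uses more than the
ampleness of $K_X^{-1}$.

\medskip
\noindent
Subsection~\ref{sec:tangent} treats tangent subvarieties.
Subsection~\ref{sec:codim-one} treats transverse subvarieties in which
the leaves have codimension one. Both cases give the conjectured bound.
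In Subsection~\ref{sec:transverse} we use the ambient tangent bundle to
handle all the remaining transverse subvarieties.
Subsection~\ref{sec:main} combines the three estimates.

\subsection{Tangent subvarieties}\label{sec:tangent}
The first estimate is~\cite[Lemma~16]{GP}, which extends Polishchuk's
use of Bott's vanishing theorem~\cite{Bott,Pol}. We include the proof in
the present notation.

\begin{proposition}[The tangent case]\label{prop:tangent}
If $Y$ is tangent, then $\sigma\ge2r-1$.
\end{proposition}
\begin{proof}
Each $Z_i$ is a section of $F$ over $U_i$. It therefore corresponds to a
section of $F^*$ under the isomorphism induced by $\pi^\sharp$. Since
$U_i$ is Stein, this section lifts to a holomorphic one-form $\beta_i$
on $U_i$. By~\eqref{eq:cocycle}, the cocycle
\[
 d\log g_{ij}+\beta_i-\beta_j
\]
vanishes on $F$, and it still represents $h$. The annihilator of $F$ in
$\Omega^1_{Y^\circ}$ has rank $N-2r$, so $h^{N-2r+1}=0$.

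On a compact section $W$ we have $h^d\ne0$ in $H^d(W,\Omega^d_W)$. Hence
$d\le N-2r$, which is the assertion.
\end{proof}

\subsection{Leaves of codimension one}\label{sec:codim-one}
When $N=2r+1$, the modular vector field determines a one-form whose
kernel is $F$. This form is used in~\cite{DPPT} to construct a directed
current. Here we restrict it to a compact section.

\begin{proposition}[The transverse case in codimension one]
\label{prop:codim-one}
If $Y$ is transverse and $N=2r+1$, then $\sigma\ge2r-1$.
\end{proposition}
\begin{proof}
On $U_i$ we have $TY^\circ=F\oplus\cO\, Z_i$. By~\eqref{eq:cocycle}, the
conditions
\[
 \theta|_F=0,\qquad \theta(Z_i)=1
\]
define a nowhere vanishing holomorphic one-form $\theta$ on $Y^\circ$.
Let $\alpha_i$ be the two-form on $U_i$ with $\alpha_i|_F=\omega$ and
$\iota_{Z_i}\alpha_i=0$. The difference $\alpha_i-\alpha_j$ vanishes on
$\wedge^2F$. Equations~\eqref{eq:omega} and~\eqref{eq:cocycle} give
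\[
 \iota_{Z_i}(\alpha_i-\alpha_j)\big|_F
 =-\iota_{Z_i-Z_j}\,\omega=d\log g_{ij}\big|_F.
\]
Consequently $\alpha_i-\alpha_j=\theta\wedge d\log g_{ij}$. Thus
\begin{equation}\label{eq:theta}
 \theta\cup h=0\quad\text{in }H^1(Y^\circ,\Omega^2_{Y^\circ}).
\end{equation}

Suppose that $d\ge2$. We can choose a compact section $W$ with
$\theta|_W\ne0$. Indeed, consider the tuples of $\sigma+1$ hyperplanes
that meet $Y^\circ$ transversally at some point, in a tangent space not
contained in $\ker\theta$. They form a non-empty open set in the
classical topology, so this set contains a general tuple.

By the hard Lefschetz theorem, cup product with a K\"ahler class is
injective on $H^0(W,\Omega^1_W)$ when $\dim W\ge2$. This contradicts the
restriction of~\eqref{eq:theta} to $W$. Hence $d\le1$, and
$\sigma\ge N-2=2r-1$.
\end{proof}

\subsection{Transverse subvarieties}\label{sec:transverse}
For $N>2r+1$, the form $\theta$ is defined only on a subbundle of
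$TY^\circ$, and the preceding argument does not apply. We turn to the
ambient normal bundle of the leaves,
\[
 E=TX|_{Y^\circ}/F,\qquad \operatorname{rank}E=n-2r.
\]
If $Y$ is transverse, $\overline Z$ is a nowhere vanishing holomorphic
section of $E$.

For a vector bundle $V$ on a projective variety, let $\PP(V)$ be its
bundle of one-dimensional quotients.

\begin{definition}[Partial ampleness~\cite{Sommese}]
The bundle $V$ is \emph{$a$-ample} if some positive power of
$\cO_{\PP(V)}(1)$ is globally generated and the associated morphism has
fibres of dimension at most $a$.
\end{definition}

Restrictions to subvarieties and non-zero quotient bundles of an
$a$-ample bundle are $a$-ample, since their projectivisations are closed
subvarieties of $\PP(V)$. The next lemma follows from the theorem of
Bloch and Gieseker~\cite{BG} for $a=0$, and from Sommese's Lefschetz
theorem~\cite{Sommese} in general. We give a short proof based on
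Sommese's construction.

\begin{lemma}[Nowhere vanishing sections]\label{lem:sections}
Let $V$ be an $a$-ample bundle of rank $c\ge1$ on a connected projective
manifold $W$. If $V$ has a nowhere vanishing section, then
\[
 \dim W\le c-1+a.
\]
\end{lemma}
\begin{proof}
Regard the section $s$ as a section of $\cO_{\PP(V)}(1)$. The complement
of its zero divisor is
\[
 P=\{(w,\xi):w\in W,\ \xi\in V_w^*,\ \xi(s(w))=1\}.
\]
This is a bundle of affine spaces over $W$, of total dimension
$m=\dim W+c-1$. It is homotopy equivalent to $W$, so
$H^{2\dim W}(P,\C)\ne0$.

Take the morphism given by the complete linear system of a power of
$\cO_{\PP(V)}(1)$ as in the definition. The corresponding power of $s$
defines a hyperplane, and $P$ is the preimage of its complement. We
obtain a proper surjection $\varphi:P\to B$ onto an affine variety, with
fibres of dimension at most $a$.

By proper base change, the constructible sheaf $R^j\varphi_*\C$ vanishes
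for $j>2a$. It is supported on the closed set where the fibres have
dimension at least $\lceil j/2\rceil$, and this set has dimension at
most $m-\lceil j/2\rceil$. Artin's vanishing theorem states that a
constructible sheaf on an affine variety has no cohomology in degrees
above the dimension of that variety~\cite[Section~3.1]{Lazarsfeld}.
Applying it on the support, we find that $H^i(B,R^j\varphi_*\C)\ne0$
implies
\[
 i+j\le m+\lfloor j/2\rfloor\le m+a.
\]
The Leray spectral sequence now gives $2\dim W\le m+a$, as required.
\end{proof}

\begin{proposition}[The general transverse case]\label{prop:transverse}
Suppose that $TX$ is $a$-ample. If $Y$ is transverse, then
\[
 \sigma\ge2r-\codim Y-a.
\]
\end{proposition}
\begin{proof}
Let $W$ be a compact section of $Y^\circ$. The bundle $E|_W$ is a
quotient of $TX|_W$, so it is $a$-ample. It has rank $n-2r\ge1$ and the
nowhere vanishing section $\overline Z|_W$. Lemma~\ref{lem:sections}
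gives
\[
 N-\sigma-1\le n-2r-1+a,
\]
which is the stated inequality.
\end{proof}

\begin{example}[The plane cubic]
Lemma~\ref{lem:sections} is sharp for sections given by modular vector
fields. Let $\pi$ be a Poisson structure on $\PP^2$ that vanishes along
a smooth cubic $W$. In affine coordinates $\{x,y\}=f$, and the modular
vector field is $f_y\partial_x-f_x\partial_y$. It has no zero on $W$.
Here $E=T\PP^2|_W$ is ample of rank two, and $\dim W=1$.
\end{example}

\subsection{The main theorem}\label{sec:main}
The three estimates cover every $k$-minimal subvariety. They therefore
bound the part of $D_{2k}$ inside any invariant subvariety of larger
generic rank.

\begin{theorem}[The linear bound]\label{thm:main}
Let $X$ be a Fano manifold of dimension $n$ whose tangent bundle is
$a$-ample. For every Poisson structure on $X$ and every $k$ with
$0\le2k<n$,
\begin{equation}\label{eq:bound}
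 \dim D_{2k}\ge\min\{\,2k+1,\ 4k+6-n-a\,\}.
\end{equation}
The same lower bound holds for $\dim(D_{2k}\cap Y_0)$ whenever $Y_0$ is
an irreducible invariant subvariety not contained in $D_{2k}$.
\end{theorem}
\begin{proof}
If $D_{2k}=X$, its dimension is $n\ge2k+1$. Otherwise the first
assertion is the case $Y_0=X$ of the second.

Choose a $k$-minimal subvariety $Y\subset Y_0$. Its generic rank is
$2r\ge2k+2$, and Lemma~\ref{lem:alternative} places its boundary in
$D_{2k}\cap Y_0$. If $Y$ is tangent, or if it is transverse with
$N=2r+1$, Propositions~\ref{prop:tangent} and~\ref{prop:codim-one} give
\[
 \sigma\ge2r-1\ge2k+1.
\]
In the remaining case $Y$ is transverse and $N\ge2r+2$.
Proposition~\ref{prop:transverse} then gives
\[
 \sigma\ge2r-(n-N)-a\ge4r+2-n-a\ge4k+6-n-a.\qedhere
\]
\end{proof}

\begin{corollary}[Projective spaces and quadrics]\label{cor:projective}
Let $0\le2k<n$. Every Poisson structure on $\PP^n$ satisfies
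\[
 \codim D_{2k}\le\max\{\,n-2k-1,\ 2(n-2k)-6\,\}.
\]
Every Poisson structure on a smooth quadric of dimension $n\ge3$
satisfies
\[
 \codim D_{2k}\le\max\{\,n-2k-1,\ 2(n-2k)-5\,\}.
\]
\end{corollary}
\begin{proof}
The Euler sequence makes $T\PP^n$ a quotient of $\cO(1)^{\oplus(n+1)}$,
so we can take $a=0$.

The tangent bundle of a quadric $Q\subset\PP^{n+1}$ is generated by
$\mathfrak{so}_{n+2}\simeq\wedge^2\C^{n+2}$. A point of $\PP(TQ)$
consists of an isotropic line $\C x$ and a line $\C w\subset x^\perp/x$,
and the resulting morphism sends it to $[x\wedge w]$. The image
determines the plane spanned by $x$ and $w$. The fibre is then
parametrised by the possible lines $\C x$ in that plane, so it has
dimension at most one. Thus we can take $a=1$. Both assertions follow
from~\eqref{eq:bound}.
\end{proof}

\begin{example}[A numerical comparison]
Take $n=100$ and $k=40$. The determinantal codimension is
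$\binom{20}{2}=190$, which does not even predict that $D_{80}$ is
non-empty. Corollary~\ref{cor:projective} shows that $\dim D_{80}\ge66$
for every Poisson structure on $\PP^{100}$. The conjectured lower bound
is $81$.
\end{example}

\begin{remark}[The remaining gap]
On $\PP^n$, Proposition~\ref{prop:transverse} gives $\sigma\ge2r-1$ when
$Y$ is a hypersurface. A failure of~\eqref{eq:bondal} on $\PP^n$ would
therefore require every $k$-minimal subvariety to be transverse, to have
codimension at least two, and to carry leaves of codimension at least
two. We have not excluded this possibility.
\end{remark}

\section{Arbitrary Poisson manifolds}\label{sec:local}

Section~\ref{sec:boundary} used positivity to force the rank to drop on
a large set. Without positivity the rank need not drop at all. Wherever
it does, however, a minimal invariant subvariety still gives a linear
bound.

\medskip
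\noindent
Subsection~\ref{sec:components} proves this bound for every component of
a degeneracy locus. In Subsection~\ref{sec:fano} we combine it with the
estimates that hold on all Fano manifolds.

\subsection{Components of a degeneracy locus}\label{sec:components}
We use the following theorem of Bruns~\cite{Bruns}. Let $M$ be an
$m\times n$ matrix over a noetherian ring $R$, and let $I_t$ be the
ideal of its $t\times t$ minors. If $I_{t+1}=0$ and $I_t\ne R$, then
\begin{equation}\label{eq:bruns}
 \operatorname{ht}I_t\le m+n-2t+1.
\end{equation}

\begin{lemma}[A single drop in rank]\label{lem:drop}
Let $Y$ be an irreducible analytic germ at a point $y$ of a Poisson
manifold of dimension $n$. Suppose that $\pi$ has generic rank $2r$
along $Y$ and rank less than $2r$ at $y$. Then
\[
 \dim_y(Y\cap D_{2r-2})\ge\dim Y-2(n-2r)-1.
\]
\end{lemma}
\begin{proof}
Consider the $n\times n$ matrix of $\pi$ over the domain $\cO_{Y,y}$.
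Its minors of order $2r+1$ vanish. Those of order $2r$ generate a proper
ideal, whose zero set is $Y\cap D_{2r-2}$ because the rank is even.
Apply~\eqref{eq:bruns} with $m=n$ and $t=2r$.
\end{proof}

Applied successively to every possible rank, the lemma would give a
quadratic bound. The Jacobi identity allows us to apply it just once,
because an invariant subvariety contains the leaves through its points.

\begin{theorem}[The local linear bound]\label{thm:local}
Let $X$ be any holomorphic Poisson manifold of dimension $n$, and
suppose that $k\ge0$ and $n-2k\ge2$. Every irreducible component of
$D_{2k}$ has codimension at most $3(n-2k)-5$.
\end{theorem}
\begin{proof}
Let $y$ be a point of the given component that lies on no other
component. We work with germs at $y$, calling a germ invariant if it has
an invariant representative. If $D_{2k}$ contains a neighbourhood of
$y$, there is nothing to prove.

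Otherwise, choose an irreducible invariant germ $Y$ of least dimension
among those not contained in $D_{2k}$. Let $2r\ge2k+2$ be its generic
rank. Lemma~\ref{lem:operations} gives $\dim Y\ge2r$. By the same lemma,
the irreducible components of the germ $Y\cap D_{2r-2}$ are invariant.
They have smaller dimension than $Y$, so they lie in $D_{2k}$.
Lemma~\ref{lem:drop} now gives
\[
 \dim_yD_{2k}\ge2r-2(n-2r)-1\ge6k+5-2n.
\]
This is the required bound on the codimension.
\end{proof}

\subsection{Fano manifolds}\label{sec:fano}
Theorem~\ref{thm:local} leaves open whether $D_{2k}$ is empty. On a Fano
manifold, the only obstacle to an unconditional linear bound is a
compact invariant submanifold of constant rank.

\begin{corollary}[An alternative on every Fano manifold]\label{cor:fano}
Let $X$ be a Poisson Fano manifold of dimension $n$, and let $0\le2k<n$.
At least one of the following statements holds.
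\begin{enumerate}
\item $\dim D_{2k}\ge\min\{\,2k+1,\ 6k+7-2n\,\}$.
\item There is a compact invariant submanifold along which $\pi$ has
constant rank greater than $2k$ and $\overline Z$ is nowhere zero.
\end{enumerate}
\end{corollary}
\begin{proof}
We may assume that $D_{2k}\ne X$ and choose a $k$-minimal subvariety
$Y$. By Propositions~\ref{prop:tangent} and~\ref{prop:codim-one}, the
first statement holds unless $Y$ is transverse and $N\ge2r+2$. Suppose
that we are in this case.

If $Y$ meets $D_{2r-2}$, apply Lemma~\ref{lem:drop} to a local
irreducible component of $Y$ at a point of the intersection. This
component has dimension $N$ and generic rank $2r$, so
\[
 \dim D_{2k}\ge\sigma\ge N-2(n-2r)-1\ge6r+1-2n\ge6k+7-2n.
\]
If $Y$ does not meet $D_{2r-2}$, it does not meet $D_{2k}$ either. Since
$\Sigma\subset D_{2k}$, the boundary is empty. Then $Y=Y^\circ$ is the
submanifold in the second statement.
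\end{proof}

\end{document}
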